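\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\rec}{\mathrm{rec}}
\newcommand{\ba}{\beta_{\adv}}
\newcommand{\br}{\beta_{\rec}}
\newcommand{\Diss}{\operatorname{Diss}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\operatorname{div}}

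\begin{document}

\title[Comparison and selection on a Wilhelmy plate]{Comparison, selection, and sharp convergence rates for rate independent motion on a Wilhelmy plate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{49Q20, 35R35, 35B51}
\keywords{Rate-independent evolutions, contact angle hysteresis, comparison principle}

\begin{abstract}
Collins and Feldman showed that energy solutions of a rate independent model of the Wilhelmy plate experiment converge along subsequences as the container radius $R$ tends to infinity. We prove a comparison principle for all energy solutions, valid for non-monotone forcing and in spite of the volume constraint. It traps every solution in a finite container between two solutions of the limit problem whose forcings differ by $O(R^{1-d})$.

In dimensions $d\geq 3$, if the Young angle of the container is not $\pi/2$, it follows that the whole family converges at every time, from any initial wetted set. A wetting container selects the least solution of the limit problem, and a non-wetting container selects the greatest. If the initial wetted set is a subgraph then, for all parameters, the limit is unique and the convergence is uniform, at a rate which we determine up to exponentially small terms. An example with a trapped bubble shows that convergence can fail when both hypotheses are dropped.
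\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the large container limit in a model of the Wilhelmy plate experiment. A solid is raised and lowered slowly in a liquid, and the contact line on it sticks or slides according to the contact angle. Collins and Feldman \cite{CF25} describe this as an energetic rate-independent system \cite{MR15}, with the friction law of \cite{AD11}. The plate is a vertical cylinder of radius $1$ in $\R^d$, the container is a coaxial cylinder of radius $R$, and the mean liquid level $F(t)$ is imposed by a volume constraint.

Their main result \cite[Theorem 1.3]{CF25} is a compactness theorem. Any sequence of energy solutions with $R\to\infty$ has a subsequence whose contact sets converge to those of a solution of an unconstrained exterior problem. The liquid profiles converge along further subsequences which may depend on time. The theorem does not say which solution is obtained, whether subsequences are needed, or how fast the solutions converge. We address these three questions.

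Put $n=d-1$. Let $g$ be the Bond number, $\beta_o$ the cosine of the Young angle of the container, and $\ba\leq\br$ the cosines of the advancing and receding angles of the plate. The answers are governed by the two heights
\begin{equation}\label{e.h}
h_R^+=-\frac{n(\beta_oR^{n-1}+\ba)}{g(R^n-1)},\qquad h_R^-=-\frac{n(\beta_oR^{n-1}+\br)}{g(R^n-1)}.
\end{equation}
They are the displacements of the bath level caused by the menisci when the contact line is advancing or receding. We write $\bar h_R=\max|h_R^\pm|$, which is $O(R^{-1})$ in general and $O(R^{1-d})$ if $\beta_o=0$. We write $\ep_R$ for the exponentially small quantity defined in \eqref{e.eps}. The model is described in Section~\ref{s.energy}.

\begin{theorem}\label{t.main}
Fix an absolutely continuous forcing $F$ and a wetted set $\Sigma_0$. The $R=\infty$ problem has a least energy solution $L^-$ and a greatest energy solution $L^+$ starting from $\Sigma_0$. For finite $R$, let $L_R$ be arbitrary energy solutions starting from $\Sigma_0$.
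\begin{enumerate}[label=(\roman*)]
\item \textup{(Selection)} If $h_R^+<0$ for all large $R$, then $L_R(t)\to L^-(t)$ for every $t$. If $h_R^->0$ for all large $R$, then $L_R(t)\to L^+(t)$ for every $t$. For $d\geq3$ the first case holds whenever $\beta_o>0$, and the second whenever $\beta_o<0$.
\item \textup{(Sharp rate)} If $\Sigma_0$ is a subgraph, then $L^-(t)=L^+(t)=\{z<u(t,x)\}$ for some function $u$, and for all $t$
\[\{z<u(t)-\bar h_R-\ep_R\}\subset L_R(t)\subset\{z<u(t)+\bar h_R+\ep_R\}\quad\text{in }\{|x|<R/2\}.\]
For every choice of the parameters there are solutions whose error is at least $\bar h_R-\ep_R$.
\item \textup{(Generic forcing)} Fix $t$, and replace $F$ by $F+c$. For all but countably many $c\in\R$, $L_R(t)\to L^-(t)=L^+(t)$. For almost every $c$, the contact sets at time $t$ converge in area at the rate $O(\bar h_R+\ep_R)$.
\end{enumerate}
The limits are taken in $L^1_{\mathrm{loc}}$ as $R\to\infty$, with no passage to a subsequence. Whenever the profiles converge, so do the contact sets, the pressures, and the differences of energies.
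\end{theorem}

One would like the whole family to converge with no hypothesis on the parameters or the data. This is false.

\begin{theorem}\label{t.example}
For every $d\geq2$ there are admissible parameters with $\beta_o=0$, and energy solutions $L_R$ with $F\equiv0$, with the following properties. The profiles $L_R(0)$ converge and all have the same contact set, but for each $t>0$ the contact sets of $L_R(t)$ do not converge. For the same parameters, the $R=\infty$ problem has two different energy solutions with the same initial profile.
\end{theorem}

In particular the two limits in Theorem~\ref{t.main}(i) can be different. The example has large $g$ and a wide pinning interval. We do not classify all the parameters for which convergence fails.

Theorem~\ref{t.main} comes from a comparison principle, Theorem~\ref{t.quant} below. The closest earlier comparison and uniqueness results concern the Dirichlet-forced Bernoulli model of \cite{FKP23}. Feldman, Kim and Po\v{z}\'ar \cite{FKP24} treat star-shaped data. Collins and Feldman \cite{CF24} classify minimizing movements solutions in general geometry, by a max-min inequality for the incremental problem. Both papers assume piecewise monotone forcing, and \cite{CF24} lists the classification of general energy solutions as open. In \cite{CF25} it is suggested that the analysis of \cite{CF24} carries over to minimizing movements for $R=\infty$. In a different class of rate-independent systems, Melchionna \cite{Me16} constructs ordered pairs of solutions from ordered data. Our principle applies to every energy solution, and it can be seen as an energetic form of Middleton's no-passing rule \cite{Mi92}.

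The proof has two new steps. First, we restore the volume constraint by taking a union or an intersection with a translate of an exact radial meniscus. Adding liquid in this way costs at most $gh_R^+$ per unit volume, and removing liquid gains at least $gh_R^-$. This replaces the Lagrange multiplier, whose expansion to order $R^{1-d}$ is in \cite[Lemma 7.1]{CF25}, by two one-sided bounds which are compatible with comparison. Second, an energy solution solves the incremental problems up to errors with small sum. Such errors could be amplified from one step to the next. We avoid this by following the union of a barrier with the entire past of the solution, for which the errors simply add.

The model, the form of the pressure and the exponential barriers are taken from \cite{CF25}. The use of strict comparison to build extremal solutions of a variational scheme is familiar from mean curvature flow \cite{Ch04}. Vertical translation plays the role for subgraphs that dilation plays for star-shaped sets in \cite{FKP24}. Apart from standard facts on sets of finite perimeter \cite{AFP,Ma12} and on elliptic equations, the proofs are self-contained.

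\subsection{Notation for the Wilhelmy plate setting}
Points of $\R^d$, $d\geq 2$, are written $(x,z)\in\R^n\times\R$. We put $r=|x|$, and $e_r,e_z$ are the radial and vertical unit vectors. Let
\[\Omega_R=\{1<|x|<R\},\quad \Cyl_R=\Omega_R\times\R,\quad S_\rho=\{|x|=\rho\}\times\R,\quad H_c=\{z<c\}.\]
We use $\vol$ for $d$-dimensional measure and $|\cdot|$ for $n$-dimensional measure, and we set $\omega=\mathcal H^{n-1}(\{|x|=1\})$. Sets are identified up to null sets. The outer normal of a set of finite perimeter is $\nu=(\nu_x,\nu_z)$. In integrals over $S_\rho$, $\one_L$ denotes the trace.

Let $X_R$ be the class of $L\subset\Cyl_R$ such that
\[\Per(L;\Cyl_\rho)+\int_{(L\Delta H_0)\cap\Cyl_\rho}|z|<\infty\quad\text{for every finite }\rho\leq R.\]
It contains all profiles of finite energy. The \emph{contact set} $\Sigma_L$ is the trace of $L$ on $S_1$. A \emph{wetted set} is any measurable $\Sigma\subset S_1$ with $|\Sigma\Delta(S_1\cap H_0)|<\infty$. It is a \emph{subgraph} if it has the form $\{z<w(x)\}$.

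\subsection{Energy formulation}\label{s.energy}
Let $\beta_p$ be the cosine of the Young angle of the plate. The energies of \cite{CF25} are
\begin{align*}
\E_R[L;F]&=\Per(L;\Cyl_R)-\beta_p\int_{S_1}(\one_L-\one_{H_0})-\beta_o\int_{S_R}(\one_L-\one_{H_F})+g\int_{L\Delta H_F}|z-F|,\\
\E_\infty[L;F]&=\int_{\partial^*L\cap\Cyl_\infty}(1-\nu_z)-\beta_p\int_{S_1}(\one_L-\one_{H_0})+g\int_{L\Delta H_F}|z-F|,
\end{align*}
where volume integrals are restricted to $\Cyl_R$. For finite $R$ the admissible class is
\[X^R_F=\{L\in X_R: V(L;F)=0\},\qquad V(L;F)=\int_{\Cyl_R}(\one_L-\one_{H_F}).\]
The class $X^\infty_F$ consists of all $L\in X_\infty$ with $\E_\infty[L;F]<\infty$. The dissipation is
\[\Diss(\Sigma,\Sigma')=\mu_+|\Sigma'\setminus\Sigma|+\mu_-|\Sigma\setminus\Sigma'|,\]
and $\ba=\beta_p-\mu_+$, $\br=\beta_p+\mu_-$. A profile in an argument of $\Diss$ stands for its contact set. The incremental problem is
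\[\I_{\Sigma,F}[L]=\E_R[L;F]+\Diss(\Sigma,L),\qquad \M_R(\Sigma,F)=\operatorname*{argmin}_{X^R_F}\I_{\Sigma,F}.\]
A profile is \emph{globally stable} if $L\in\M_R(\Sigma_L,F)$. By the triangle inequality for $\Diss$, every element of $\M_R(\Sigma,F)$ is globally stable.

We use the weak form of the pressure from \cite[Proposition 2.8]{CF25}. Fix a smooth function $\chi(x)$ which vanishes near $\{|x|\le1\}$, equals $1$ for $|x|\geq2$, and satisfies $\int_{\Omega_2}(\chi-1)=0$. The shear $\Phi_s(x,z)=(x,z+s\chi(x))$ maps $X^R_F$ to $X^R_{F+s}$ and does not move the contact set. The pressure is
\[P[L;F]=\frac{d}{ds}\Big|_{s=0}\E_R[\Phi_sL;F+s].\]

\begin{definition}
Let $R\le\infty$. A measurable path $[0,T]\ni t\mapsto L(t)\in X^R_{F(t)}$ is an \emph{energy solution} if each $L(t)$ is globally stable and, for all $s<t$,
\begin{equation}\label{e.edi}
\E_R[L(t);F(t)]+\Diss(L(s),L(t))\leq\E_R[L(s);F(s)]+\int_s^tP[L(\tau);F(\tau)]\dot F(\tau)\,d\tau.
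\end{equation}
It \emph{starts from} the wetted set $\Sigma_0$ if $L(0)\in\M_R(\Sigma_0,F(0))$.
\end{definition}

Every energy solution starts from its own initial contact set. Allowing other sets $\Sigma_0$ lets us prescribe the same data for all $R$. Existence for finite $R$ is proved in \cite[Corollary 6.1]{CF25} and is not used below.

The next theorem is the quantitative form of our result. We put $h_\infty^\pm=\ep_\infty=0$.

\begin{theorem}\label{t.quant}
For each $F$ and $\Sigma_0$ there are energy solutions $L^\pm[F,\Sigma_0]$ of the $R=\infty$ problem, starting from $\Sigma_0$, such that the following hold at every time.
\begin{enumerate}[label=(\alph*)]
\item If $F_1<F_2$ on $[0,T]$ and $\Sigma_1\subset\Sigma_2$, then $L^+[F_1,\Sigma_1]\subset L^-[F_2,\Sigma_2]$.
\item If $R\in[4,\infty]$ and $L_R$ is any energy solution with forcing $F$ starting from $\Sigma_0$, then
\[L^-[F+h_R^--\ep_R,\Sigma_0]\subset L_R\subset L^+[F+h_R^++\ep_R,\Sigma_0]\quad\text{in }\Cyl_{R/2}.\]
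\item $L^\pm[F\pm c,\Sigma_0]\to L^\pm[F,\Sigma_0]$ in $L^1_{\mathrm{loc}}$ as $c\downarrow0$.
\end{enumerate}
\end{theorem}

With $R=\infty$, part (b) says that $L^\pm$ are the extremal solutions, and then (a) orders arbitrary energy solutions. For finite $R$ the two forcings in (b) differ by $n(\mu_++\mu_-)/(g(R^n-1))+2\ep_R$.

\subsection{Parameters and symmetries}
We assume that $g>0$, $\mu_\pm\geq0$, $R\geq4$, and
\[b:=\max\{|\ba|,|\br|,|\beta_o|\}<1.\]
The forcing of an energy solution is always absolutely continuous. Constants $C$ depend only on $d,g,b,\chi$ unless indicated.

We use two symmetries. First,
\begin{equation}\label{e.translate}
\E_R[L+ce_z;F+c]=\E_R[L;F]-\beta_p\omega c,
\end{equation}
so translating $L$, $F$ and $\Sigma_0$ by the same constant preserves solutions. Second, replace $L$ by the complement of its mirror image in $\{z=0\}$, $F$ by $-F$, and $(\beta_p,\beta_o,\mu_+,\mu_-)$ by $(-\beta_p,-\beta_o,\mu_-,\mu_+)$. This \emph{reflection} preserves solutions, reverses inclusions, and replaces $h_R^\pm$ by $-h_R^\mp$.

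\subsection{Outline of the paper}
Section~\ref{s.basic} treats the static problem, including the removal of the volume constraint. Section~\ref{s.comparison} compares energy solutions with discrete solutions. Section~\ref{s.extremal} constructs the extremal solutions and proves Theorem~\ref{t.quant}. Theorem~\ref{t.main} is proved in Section~\ref{s.limit}, and Theorem~\ref{t.example} in Section~\ref{s.example}.

\section{Basic properties of globally stable profiles}\label{s.basic}

In this section we calibrate with radial menisci to price the volume constraint and to bound the height of the free surface. We then derive the Taylor estimate and the convergence properties of stable profiles which are needed later.

\subsection{The localized energy}
For a wetted set $\Sigma$, let $\beta_\Sigma=\br$ on $\Sigma$ and $\beta_\Sigma=\ba$ on $S_1\setminus\Sigma$. For finite $\rho$ and $\beta:S_1\to[\ba,\br]$ put
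\[J_\rho(L;c,\beta)=\Per(L;\Cyl_\rho)-\int_{S_1}\beta\,(\one_L-\one_{H_0})+g\int_{\Cyl_\rho}(z-c)(\one_L-\one_{H_0}).\]
For $L\in X_\infty$ the divergence theorem gives $\int_{\partial^*L\cap\Cyl_\rho}\nu_z=|\Omega_\rho|$. Hence for every $R\leq\infty$, if $L\Delta L'\subset\Cyl_{\rho'}$ with $\rho'<\rho\leq R$, then
\begin{equation}\label{e.local}
\I_{\Sigma,F}[L]-\I_{\Sigma,F}[L']=J_\rho(L;F,\beta_\Sigma)-J_\rho(L';F,\beta_\Sigma).
\end{equation}
When $R=\infty$, $\I_{\Sigma,F}[L]$ is the increasing limit as $\rho\to\infty$ of $J_\rho(L;F,\beta_\Sigma)$ minus a function of $\rho$ which does not depend on $L$.

Perimeter is submodular, and the other terms of $J_\rho$ are affine in $\one_L$. Therefore
\begin{multline}\label{e.lattice}
J_\rho(L\cap M;c,\beta)+J_\rho(L\cup M;c',\beta')\leq J_\rho(L;c,\beta)+J_\rho(M;c',\beta')\\
-g(c'-c)\vol((L\setminus M)\cap\Cyl_\rho)-\int_{\Sigma_L\setminus\Sigma_M}(\beta'-\beta).
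\end{multline}
This is the analogue of the max-min inequality of \cite{CF24}.

The field $(1-(r-1)/\delta)_+e_r$ has divergence at least $-1/\delta$. So for a set $E$ of finite volume and perimeter in $\Cyl_{1+\delta}$,
\begin{equation}\label{e.trace}
|\Sigma_E|\leq\Per(E;\Cyl_{1+\delta})+\delta^{-1}\vol(E\cap\Cyl_{1+\delta}).
\end{equation}
Suppose that $\vol((L_j\Delta L)\cap\Cyl_\rho)\to0$ and that $L$ has finite perimeter in $\Cyl_\rho$. Apply \eqref{e.trace} to $L_j\Delta L$, use lower semicontinuity of perimeter in $\Cyl_\rho\cap\{r>1+\delta\}$, and let $\delta\to0$. This gives the standard inequality
\begin{equation}\label{e.lsc}
\Per(L;\Cyl_\rho)\leq\liminf_j\big(\Per(L_j;\Cyl_\rho)-|\Sigma_{L_j}\Delta\Sigma_L|\big).
\end{equation}

\subsection{Radial menisci}
Write $\T u=\nabla u/\sqrt{1+|\nabla u|^2}$. Let $\kappa>0$ solve $\kappa^2+(n-1)\kappa=g$, and fix $A$ with $A\kappa(1-e^{-\kappa})>b/\sqrt{1-b^2}$. Put
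\[\psi_R(r)=A\big(e^{-\kappa(r-1)}+e^{-\kappa(R-r)}\big),\qquad\psi_\infty(r)=Ae^{-\kappa(r-1)},\]
and
\begin{equation}\label{e.eps}
\ep_R=\psi_R(R/2)+\psi_\infty(R/2)\leq Ce^{-\kappa R/2}.
\end{equation}

\begin{lemma}\label{l.radial}
For $R\in[4,\infty]$ and $\beta\in[\ba,\br]$ there is a smooth radial function $u=u^R_\beta$ on $\overline{\Omega_R}$ with $|u|\leq\psi_R$ and
\[\dv\T u=gu,\qquad -\T u\cdot e_r=\beta\ \text{ at }r=1,\qquad \T u\cdot e_r=\beta_o\ \text{ at }r=R\text{ if }R<\infty.\]
Moreover $|u_\beta^R-u_\beta^\infty|\leq\ep_R$ in $\Omega_{R/2}$.
\end{lemma}

\begin{proof}
Let $R<\infty$. The constants $\pm b$ are a supersolution and a subsolution of
\[q''+\frac{n-1}{r}q'=\frac{n-1}{r^2}q+\frac{gq}{\sqrt{1-q^2}},\qquad q(1)=-\beta,\quad q(R)=\beta_o.\]
So there is a smooth solution with $|q|\leq b$. The function $u=g^{-1}(q'+(n-1)q/r)$ satisfies $u'=q/\sqrt{1-q^2}$, and hence solves the stated problem.

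We have $\dv\T\psi_R\leq\psi_R''+(n-1)|\psi_R'|\leq g\psi_R$, and the outer normal component of $\T\psi_R$ exceeds $b$ on $\partial\Omega_R$. So $\pm u-\psi_R$ has no positive maximum, and $|u|\leq\psi_R$. The bounds on $q$ and $u$ control all derivatives, and a subsequential limit as $R\to\infty$ gives $u^\infty_\beta$.

The functions $u^R_\beta$ and $u^\infty_\beta$ satisfy the same condition at $r=1$ and differ by at most $\ep_R$ at $r=R/2$. The last claim follows by testing the difference of their equations with $(\pm(u^R_\beta-u^\infty_\beta)-\ep_R)_+$ on $\Omega_{R/2}$.
\end{proof}

Let $u_\adv$ and $u_\rec$ be the solutions for $\beta=\ba$ and $\beta=\br$, and put
\[U^\adv_c=\{z<c+u_\adv\},\qquad U^\rec_c=\{z<c+u_\rec\}.\]
For finite $R$, integrating the equation gives $g\int_{\Omega_R}u^R_\beta=\omega(\beta+\beta_oR^{n-1})$. In view of \eqref{e.h}, this means that
\begin{equation}\label{e.meniscus-volume}
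V(U^\adv_{F+h_R^+};F)=V(U^\rec_{F+h_R^-};F)=0.
\end{equation}

\begin{lemma}\label{l.cut}
For $R<\infty$, $L\in X_R$ and $c\in\R$,
\begin{align}
\E_R[L\cap U^\rec_c;F]+\Diss(L,L\cap U_c^\rec)&\leq\E_R[L;F]-g\int_{L\setminus U_c^\rec}(z-F-u_\rec),\label{e.cut}\\
\E_R[L\cup U^\adv_c;F]+\Diss(L,L\cup U_c^\adv)&\leq\E_R[L;F]+g\int_{U_c^\adv\setminus L}(z-F-u_\adv).\label{e.fill}
\end{align}
For $R=\infty$ and $L\in X^\infty_F$, \eqref{e.cut} holds when $c>F$ and \eqref{e.fill} holds when $c<F$.
\end{lemma}

\begin{proof}
Let $R<\infty$ and $u=u_\beta^R$. Put
\[\xi=\frac{(-\nabla u,1)}{\sqrt{1+|\nabla u|^2}},\qquad Q(L)=\int_{\partial^*L\cap\Cyl_R}(1-\xi\cdot\nu)\geq0.\]
Then $\dv\xi=-gu$, and the outer normal component of $\xi$ is $-\beta$ on $S_1$ and $-\beta_o$ on $S_R$. For $L,L'\in X_R$, the divergence theorem applied to $f=\one_L-\one_{L'}\in BV(\Cyl_R)$ gives
\begin{equation}\label{e.calibration}
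\E_R[L;F]-\E_R[L';F]=Q(L)-Q(L')+(\beta-\beta_p)\int_{S_1}f+g\int_{\Cyl_R}(z-F-u)f.
\end{equation}
The functional $Q$ is submodular and nonnegative, and it vanishes on $U=\{z<c+u\}$. Hence $Q(L\cap U)\leq Q(L)$ and $Q(L\cup U)\leq Q(L)$. The choice $\beta=\br$, $L'=L\cap U$ gives \eqref{e.cut}. The choice $\beta=\ba$, $L'=L\cup U$ gives \eqref{e.fill}.

For $R=\infty$ we argue in $\Cyl_\rho$, which produces an error at most $\int_{S_\rho}|f|$. Since $u\to0$ at infinity and the gravitational energy of $L$ is finite, the restriction on $c$ ensures that $f\in L^1(\Cyl_\infty)$. So the error vanishes along a sequence $\rho\to\infty$.
\end{proof}

\subsection{The price of the volume constraint}

\begin{lemma}\label{l.price}
Let $R<\infty$, $L\in X_R$ and $v=V(L;F)$. For every wetted set $\Sigma$,
\[\inf_{X^R_F}\I_{\Sigma,F}\leq\I_{\Sigma,F}[L]+gh_R^+\max(-v,0)-gh_R^-\max(v,0).\]
\end{lemma}

\begin{proof}
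By reflection we may assume that $v<0$. The function $c\mapsto V(L\cup U_c^\adv;F)$ is continuous and tends to $v$ as $c\to-\infty$. It is nonnegative at $c=F+h_R^+$ by \eqref{e.meniscus-volume}. So it vanishes at some $c\leq F+h_R^+$. The set $U_c^\adv\setminus L$ then has volume $|v|$, and $z-F-u_\adv\leq h_R^+$ on it. Now apply \eqref{e.fill} and the triangle inequality for $\Diss$.
\end{proof}

For $R=\infty$ there is no constraint. References to Lemma~\ref{l.price} in that case mean the trivial inequality $\inf\I_{\Sigma,F}\leq\I_{\Sigma,F}[L]$.

\begin{lemma}\label{l.height}
Let $R\in[4,\infty]$ and $L\in\M_R(\Sigma,F)$. Then
\begin{equation}\label{e.height}
\{z<F+h_R^--\psi_R\}\subset L\subset\{z<F+h_R^++\psi_R\}.
\end{equation}
For $L'\in X_R$ and all but countably many $\rho<R$,
\begin{equation}\label{e.glue}
J_\rho(L;F,\beta_\Sigma)\leq J_\rho(L';F,\beta_\Sigma)+\int_{S_\rho}|\one_L-\one_{L'}|+g\bar h_R\vol((L\Delta L')\cap\Cyl_\rho).
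\end{equation}
Finally, $\Per(L;\Cyl_\rho)\leq C(\rho)$ for $\rho\leq R-1$.
\end{lemma}

\begin{proof}
Let $c>F+h_R^+$ and $E=L\setminus U_c^\rec$. Global stability, Lemma~\ref{l.price} and \eqref{e.cut} give
\[\E_R[L;F]\leq\I_{\Sigma_L,F}[L\setminus E]+gh_R^+\vol(E)\leq\E_R[L;F]-g(c-F-h_R^+)\vol(E).\]
So $E$ is null. This proves the second inclusion in \eqref{e.height}, and the first follows by reflection.

For \eqref{e.glue}, choose $\rho$ so that the perimeter measures of $L$ and $L'$ do not charge $S_\rho$, and apply Lemma~\ref{l.price} to $(L'\cap\Cyl_\rho)\cup(L\setminus\Cyl_\rho)$. The perimeter bound follows from \eqref{e.glue} with $L'=H_F$, because \eqref{e.height} controls all the other terms.
\end{proof}

\subsection{The pressure and convergence of stable profiles}

\begin{lemma}\label{l.taylor}
Let $L$ be globally stable, and put $w(x)=\int_\R(\one_L-\one_{H_F})\,dz$. Then
\begin{equation}\label{e.pressure}
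P[L;F]=-\int_{\partial^*L\cap\Cyl_2}\nu_z\,\nu_x\cdot\nabla\chi+g\int_{\Omega_2}(\chi-1)w.
\end{equation}
Moreover $|P[L;F]|\leq C$, and for all $s\in\R$,
\begin{equation}\label{e.taylor}
\E_R[\Phi_sL;F+s]\leq\E_R[L;F]+sP[L;F]+Cs^2.
\end{equation}
\end{lemma}

\begin{proof}
By the area formula and Fubini's theorem, $\E_R[\Phi_sL;F+s]-\E_R[L;F]$ equals
\[\int_{\partial^*L\cap\Cyl_2}\big(|\nu-s\nu_z(\nabla\chi,0)|-1\big)+gs\int_{\Omega_2}(\chi-1)w+\frac{gs^2}{2}\int_{\Omega_2}(\chi-1)^2.\]
Now use $\sqrt{1+y}\leq1+y/2$ and the bounds of Lemma~\ref{l.height}.
\end{proof}

\begin{lemma}\label{l.exist}
The set $\M_\infty(\Sigma,F)$ is nonempty.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.cut}, replacing $L$ by $(L\cap U_{F+1}^\rec)\cup U_{F-1}^\adv$ does not increase $\I_{\Sigma,F}$. So there is a minimizing sequence with $L_j\Delta H_F\subset\{|z-F|\leq A+1\}$. Its contact terms are bounded, and hence so are its perimeters in each $\Cyl_\rho$. A subsequence converges in $L^1_{\mathrm{loc}}$. By \eqref{e.lsc} each $J_\rho$ is lower semicontinuous along it, and therefore so is $\I_{\Sigma,F}$.
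\end{proof}

The next lemma is a version of \cite[Lemmas 4.6 and 7.4]{CF25}.

\begin{lemma}\label{l.limit}
Let $R_j\to\infty$, where $R_j=\infty$ is allowed, and let $F_j\to F$. Suppose that $L_j\in X^{R_j}_{F_j}$ is globally stable and that $L_j\to L$ in $L^1_{\mathrm{loc}}$.
\begin{enumerate}[label=(\alph*)]
\item $|\Sigma_{L_j}\Delta\Sigma_L|\to0$ and $P[L_j;F_j]\to P[L;F]$.
\item $L\in X^\infty_F$ is globally stable. If $L_j\in\M_{R_j}(\Sigma,F_j)$ for a fixed $\Sigma$, then $L\in\M_\infty(\Sigma,F)$.
\item If $L_j'\to L'$, $F_j'\to F'$ is a second such sequence with the same $R_j$, then
\[\E_{R_j}[L_j;F_j]-\E_{R_j}[L'_j;F'_j]\to\E_\infty[L;F]-\E_\infty[L';F'].\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l.height}, $L\in X_\infty$ and $L\Delta H_F\subset\{|z-F|\leq\psi_\infty\}$. It suffices to prove each claim along a subsequence, so we may assume that $\int_{S_\rho}|\one_{L_j}-\one_L|\to0$ for almost every $\rho$. We only use such radii $\rho>2$, and we discard the countably many for which $S_\rho$ is charged by one of the perimeter measures involved. Put $\gamma(\rho)=2\omega\rho^{n-1}\psi_\infty(\rho)$, which tends to $0$ as $\rho\to\infty$.

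(a) Apply \eqref{e.glue} to $L_j$ with competitor $L$. Since $\bar h_{R_j}\to0$,
\[\Per(L_j;\Cyl_\rho)\leq\Per(L;\Cyl_\rho)+b|\Sigma_{L_j}\Delta\Sigma_L|+o(1).\]
As $b<1$, this and \eqref{e.lsc} give $|\Sigma_{L_j}\Delta\Sigma_L|\to0$ and $\Per(L_j;\Cyl_\rho)\to\Per(L;\Cyl_\rho)$. The pressures converge by \eqref{e.pressure} and Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}.

(b) In both assertions $L_j\in\M_{R_j}(\Sigma_j,F_j)$ with $|\Sigma_j\Delta\Sigma|\to0$. In the first we take $\Sigma_j=\Sigma_{L_j}$ and $\Sigma=\Sigma_L$. Choose $M\in\M_\infty(\Sigma,F)$ and apply \eqref{e.glue} to $L_j$ with competitor $M$. By (a) and \eqref{e.height}, in the limit
\[J_\rho(L;F,\beta_\Sigma)\leq J_\rho(M;F,\beta_\Sigma)+\gamma(\rho).\]
Letting $\rho\to\infty$ gives $\I_{\Sigma,F}[L]\leq\I_{\Sigma,F}[M]$.

(c) By \eqref{e.translate} we may assume that $F_j=F_j'=0$. Write $\E_{R_j}[L_j;0]=J_\rho(L_j;0,\beta_p)+O_j$, and define $O_j'$ in the same way. The set $(L_j\cap\Cyl_\rho)\cup(L_j'\setminus\Cyl_\rho)$ has the same contact set as $L_j$. When $R_j<\infty$ it violates the volume constraint by at most $C(\rho)$. So the stability of $L_j$, Lemma~\ref{l.price} and \eqref{e.height} give $O_j\leq O_j'+\gamma(\rho)+o(1)$. The same holds with $O_j$ and $O_j'$ exchanged. The terms $J_\rho$ converge by the proof of (a), and we conclude by letting $\rho\to\infty$.
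\end{proof}

\section{Comparison of energy solutions}\label{s.comparison}

We now show that an energy solution cannot cross a stable profile which belongs to a strictly higher level. The energy dissipation inequality enters only through the first lemma.

\subsection{Approximate incremental minimality}

\begin{lemma}\label{l.chain}
Let $L$ be an energy solution on $[s,t]$, with $s<t$ and $R\leq\infty$, and let $\theta>0$. There is a partition $s=t_0<\dots<t_m=t$ with the following property. Write $F_i=F(t_i)$, $\Sigma_i=\Sigma_{L(t_i)}$ and $K_i=\Phi_{F_{i-1}-F_i}L(t_i)\in X^R_{F_{i-1}}$. Then $|F_i-F_{i-1}|\leq\theta$ for $1\le i\le m$, and
\[\sum_{i=1}^m\eta_i\leq\theta,\qquad\text{where}\quad\eta_i=\I_{\Sigma_{i-1},F_{i-1}}[K_i]-\inf_{X^R_{F_{i-1}}}\I_{\Sigma_{i-1},F_{i-1}}.\]
\end{lemma}

\begin{proof}
Put $p(\tau)=P[L(\tau);F(\tau)]$, which is bounded. By global stability, the infimum in the definition of $\eta_i$ equals $\E_R[L(t_{i-1});F_{i-1}]$. The contact set of $K_i$ is $\Sigma_i$. So \eqref{e.taylor} and \eqref{e.edi} give, for any partition,
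\[\eta_i\leq\int_{t_{i-1}}^{t_i}(p(\tau)-p(t_i))\dot F(\tau)\,d\tau+C(F_i-F_{i-1})^2.\]
The sum of the quadratic terms tends to zero with the mesh, because $F$ is absolutely continuous.

For the integrals we use the usual approximation by Riemann sums. Take the partition cut out by the grid $\tau_0+\delta\mathbb Z$, and let $\tilde p=p(t_i)$ on $(t_{i-1},t_i]$. The average of $\|p-\tilde p\|_{L^1(s,t)}$ over $\tau_0\in[0,\delta)$ is at most
\[\sup_{0<h\leq\delta}\int_s^{t-\delta}|p(\tau+h)-p(\tau)|\,d\tau+2\delta\sup|p|,\]
which tends to $0$ with $\delta$. So along a suitable sequence of partitions $\tilde p\to p$ boundedly and almost everywhere, and $\int_s^t(p-\tilde p)\dot F\to0$.
\end{proof}

\subsection{Stationary barriers}
In the next statement we allow $s=t$, in which case $L$ is just an element of $\M_R(\Sigma,F(s))$.

\begin{proposition}\label{p.barrier}
Let $R\in[4,\infty]$, let $L$ be an energy solution on $[s,t]$ starting from $\Sigma$, and let $M\in\M_\infty(\Sigma',c)$.
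\begin{enumerate}[label=(\alph*)]
\item If $\Sigma\subset\Sigma'$ and $c>\max_{[s,t]}F+h_R^++\ep_R$, then $L(t)\subset M$ in $\Cyl_{R/2}$.
\item If $\Sigma\supset\Sigma'$ and $c<\min_{[s,t]}F+h_R^--\ep_R$, then $L(t)\supset M$ in $\Cyl_{R/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By reflection it suffices to prove (a). Put $\bar c=\max_{[s,t]}F+h_R^+$. Let $\rho=R/2$ if $R<\infty$, and let $\rho$ be any sufficiently large radius if $R=\infty$. In both cases
\[\bar c+\psi_R(\rho)<c-\psi_\infty(\rho).\]
Take $\theta$ small and use the notation of Lemma~\ref{l.chain}, with $m=0$ if $s=t$. We also set $K_0=L(s)$, $\Sigma_0=\Sigma_{L(s)}$, $\Sigma_{-1}=\Sigma$, $F_{-1}=F(s)$ and $\eta_0=0$. Then for $0\leq i\leq m$, the set $K_i$ minimizes $\I_{\Sigma_{i-1},F_{i-1}}$ over $X^R_{F_{i-1}}$ up to the error $\eta_i$. By \eqref{e.height} and the choice of $\rho$, if $\theta$ is small there is $\rho'<\rho$ such that every $K_i$ is contained in $M$ in the collar $\Cyl_\rho\setminus\Cyl_{\rho'}$.

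Define the running unions
\[M_{-1}=M,\qquad M_i=M_{i-1}\cup(K_i\cap\Cyl_\rho).\]
The sets $E_i=M_i\setminus M_{i-1}$ are disjoint and lie in $\Cyl_{\rho'}$. Apply Lemma~\ref{l.price} to $K_i\setminus E_i$, which has lost the volume $\vol(E_i)$. This gives
\[\I_{\Sigma_{i-1},F_{i-1}}[K_i]\leq\I_{\Sigma_{i-1},F_{i-1}}[K_i\setminus E_i]+gh_R^+\vol(E_i)+\eta_i.\]
Put $c_i=F_{i-1}+h_R^+\leq\bar c$. By \eqref{e.local}, the last inequality says that
\begin{equation}\label{e.inward}
J_\rho(K_i;c_i,\beta_{\Sigma_{i-1}})\leq J_\rho(K_i\cap M_{i-1};c_i,\beta_{\Sigma_{i-1}})+\eta_i.
\end{equation}

Next we claim that $\beta_{\Sigma_{i-1}}\leq\beta_{\Sigma'}$ outside the contact set of $M_{i-1}$. For $i=0$ this holds everywhere, because $\Sigma\subset\Sigma'$. For $i\geq1$ the contact set of $M_{i-1}$ contains $\Sigma_{K_{i-1}}=\Sigma_{i-1}$, so $\beta_{\Sigma_{i-1}}=\ba$ outside it. This proves the claim.

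We now apply \eqref{e.lattice} to $K_i$, with coefficients $(c_i,\beta_{\Sigma_{i-1}})$, and to $M_{i-1}$, with coefficients $(c,\beta_{\Sigma'})$. By the claim the boundary term can be dropped. Adding \eqref{e.inward}, we get
\[J_\rho(M_i;c,\beta_{\Sigma'})\leq J_\rho(M_{i-1};c,\beta_{\Sigma'})-g(c-\bar c)\vol(E_i)+\eta_i.\]
Sum over $0\leq i\leq m$. Since $M\in\M_\infty(\Sigma',c)$ and $M_m\Delta M\subset\Cyl_{\rho'}$, we have $J_\rho(M;c,\beta_{\Sigma'})\leq J_\rho(M_m;c,\beta_{\Sigma'})$. Therefore
\[g(c-\bar c)\vol((K_m\setminus M)\cap\Cyl_\rho)\leq g(c-\bar c)\vol(M_m\setminus M)\leq\theta.\]
As $\theta\to0$, $K_m\to L(t)$ in $L^1(\Cyl_\rho)$. Hence $L(t)\cap\Cyl_\rho\subset M$.
\end{proof}

\subsection{Discrete solutions as barriers}
Let $0=t_0<\dots<t_m=T$, and let $G$ be a step function, equal to $G(t_i)$ on $[t_i,t_{i+1})$. A \emph{discrete solution} with forcing $G$, starting from $\Sigma_0$, is a path $M$ which is constant on each $[t_i,t_{i+1})$ and satisfies
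\[M(0)\in\M_\infty(\Sigma_0,G(0)),\qquad M(t_i)\in\M_\infty(\Sigma_{M(t_{i-1})},G(t_i))\quad\text{for }1\leq i\leq m.\]
Discrete solutions exist by Lemma~\ref{l.exist}. Their values are globally stable, so they remain discrete solutions when the partition is refined.

\begin{corollary}\label{c.discrete}
Let $M$ be a discrete solution with forcing $G$ starting from $\Sigma_0'$. Let $L$ be an energy solution with $R\in[4,\infty]$, or a discrete solution (so $R=\infty$), with forcing $F$ starting from $\Sigma_0$. If
\[\Sigma_0\subset\Sigma_0'\quad\text{and}\quad\inf(G-F)>h_R^++\ep_R,\]
then $L(t)\subset M(t)$ in $\Cyl_{R/2}$ for all $t$. If $\Sigma_0\supset\Sigma_0'$ and $\sup(G-F)<h_R^--\ep_R$, the opposite inclusion holds.
\end{corollary}

\begin{proof}
We prove the first statement. Let $L$ be an energy solution. Proposition~\ref{p.barrier} gives $L(t)\subset M(0)$ in $\Cyl_{R/2}$ for all $t$ in the closed interval $[0,t_1]$. In particular $\Sigma_{L(t_1)}\subset\Sigma_{M(0)}$. Now $L$ starts from $\Sigma_{L(t_1)}$ at time $t_1$, and $M(t_1)\in\M_\infty(\Sigma_{M(0)},G(t_1))$. So the proposition applies again on $[t_1,t_2]$, and we continue by induction. If $L$ is discrete, pass to a common partition and apply the case $s=t$ of the proposition at each node.
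\end{proof}

\section{Existence of extremal energy solutions}\label{s.extremal}

The extremal solutions are monotone limits of discrete solutions, so no measurable selection is required.

\begin{proof}[Proof of Theorem~\ref{t.quant}]
\emph{Construction.} For $k\geq1$ choose a partition of mesh at most $1/k$ on whose intervals $F$ oscillates by less than $2^{-k-2}$. Let $G_k^\pm=F(t_i)\pm2^{-k}$ on $[t_i,t_{i+1})$, and $G_k^\pm(T)=F(T)\pm2^{-k}$. Then
\[\tfrac34\,2^{-k}\leq\pm(G_k^\pm-F)\leq\tfrac54\,2^{-k}.\]
Let $M_k^\pm$ be discrete solutions with forcing $G_k^\pm$ starting from $\Sigma_0$. By Corollary~\ref{c.discrete},
\[M_k^-(t)\subset M_{k+1}^-(t)\subset M_{k+1}^+(t)\subset M_k^+(t).\]
We define
\[L^-[F,\Sigma_0](t)=\bigcup_kM_k^-(t),\qquad L^+[F,\Sigma_0](t)=\bigcap_kM_k^+(t).\]

\emph{These are energy solutions.} Drop the superscript $\pm$. The path $L$ is a pointwise limit of step functions, so it is measurable. By Lemma~\ref{l.limit}(b), each $L(t)$ is globally stable and $L$ starts from $\Sigma_0$. Use $\Phi_{F(t_{i+1})-F(t_i)}M_k(t_i)$ as a competitor for $M_k(t_{i+1})$, apply \eqref{e.taylor}, and sum over $i$. For $s<t$ this gives
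\begin{multline*}
\E_\infty[M_k(t);G_k(t)]+\Diss(M_k(s),M_k(t))\\
\leq\E_\infty[M_k(s);G_k(s)]+\int_{s_k}^{t_k'}P[M_k(\tau);G_k(\tau)]\dot F(\tau)\,d\tau+C2^{-k}\|\dot F\|_{L^1},
\end{multline*}
where $s_k$ and $t'_k$ are the last nodes not exceeding $s$ and $t$. Lemma~\ref{l.limit}(a), (c) and dominated convergence now yield \eqref{e.edi}.

\emph{Part} (a). We have $\min(F_2-F_1)>0$. So for large $k$, the upper discrete forcing for $F_1$ is strictly below the lower discrete forcing for $F_2$. By Corollary~\ref{c.discrete} the corresponding discrete solutions are ordered. The smaller contains $L^+[F_1,\Sigma_1]$, and the larger is contained in $L^-[F_2,\Sigma_2]$.

\emph{Part} (b). By Corollary~\ref{c.discrete}, in $\Cyl_{R/2}$ the set $L_R(t)$ is contained in each of the upper discrete solutions constructed for $F+h_R^++\ep_R$. It is therefore contained in their intersection. The lower bound is symmetric.

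\emph{Part} (c). If $0<c<\frac34 2^{-k}$, then (a) and Corollary~\ref{c.discrete} give
\[L^+[F,\Sigma_0]\subset L^+[F+c,\Sigma_0]\subset M_k^+.\]
Let $c\to0$ and then $k\to\infty$. The argument for $L^-$ is symmetric.
\end{proof}

By part (b) with $R=\infty$, the paths $L^\pm$ are the greatest and least energy solutions starting from $\Sigma_0$. In particular they do not depend on the choices made above, and
\begin{equation}\label{e.covariance}
L^\pm[F+c,\Sigma_0+ce_z]=L^\pm[F,\Sigma_0]+ce_z.
\end{equation}

\section{Limit as \texorpdfstring{$R\to\infty$}{R goes to infinity}}\label{s.limit}

We now prove Theorem~\ref{t.main}. Its last assertion is contained in Lemma~\ref{l.limit}, so only the convergence of the profiles and the rates remain. We omit $\Sigma_0$ from the notation when it is fixed.

\subsection{Selection by the container}

\begin{proof}[Proof of Theorem~\ref{t.main}(i)]
Suppose that $h_R^+<0$ for all large $R$. Then $\beta_oR^{n-1}+\ba$ is either a positive constant or tends to $+\infty$. Hence $-h_R^+$ is bounded below by a positive multiple of $R^{-n}$, and $h_R^++\ep_R<0$ for large $R$. By Theorem~\ref{t.quant}(a) and (b),
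\[L^-[F+h_R^--\ep_R]\subset L_R\subset L^+[F+h_R^++\ep_R]\subset L^-[F]\quad\text{in }\Cyl_{R/2}.\]
Since $h_R^--\ep_R$ is negative and tends to $0$, the left side converges to $L^-[F]$ at every time by Theorem~\ref{t.quant}(c). The other case follows by reflection.
\end{proof}

\subsection{Subgraphs and the sharp rate}

\begin{proof}[Proof of Theorem~\ref{t.main}(ii)]
Since $\Sigma_0$ is a subgraph, $\Sigma_0\subset\Sigma_0+ce_z$ for $c>0$. By Theorem~\ref{t.quant}(a) and \eqref{e.covariance},
\begin{equation}\label{e.slide}
L^+[F+h]\subset L^-[F+c,\Sigma_0+ce_z]=L^-[F]+ce_z\qquad\text{whenever }c>\max(h,0).
\end{equation}
Taking $h=0$ and letting $c\to0$ shows that $L^+=L^-$. Taking $h=0$ and arbitrary $c>0$ shows that this set is a subgraph $\{z<u(t,x)\}$, and $u$ is bounded by \eqref{e.height}. Now take $h=h_R^++\ep_R$ and let $c\downarrow\bar h_R+\ep_R$. Together with Theorem~\ref{t.quant}(b), this gives the upper bound for $L_R$. The lower bound follows by reflection.

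It remains to show sharpness. Let $F$ be nondecreasing and put
\[L_R(t)=U^\adv_{F(t)+h_R^+}.\]
This is admissible by \eqref{e.meniscus-volume}. Apply \eqref{e.calibration} with $\beta=\ba$, $L'=L_R(t)$ and $L\in X^R_{F(t)}$. Since $\int f=0$, the last integral there equals $g\int(z-F-h_R^+-u_\adv)f\geq0$. Hence
\[\E_R[L;F(t)]+\mu_+\int_{S_1}f\geq\E_R[L_R(t);F(t)].\]
It follows that $L_R(t)\in\M_R(\Sigma,F(t))$ for every wetted set $\Sigma\subset\Sigma_{L_R(t)}$. Formula \eqref{e.pressure} and an integration by parts give
\[P[L_R(t);F(t)]=\int_{\Omega_2}\T u_\adv\cdot\nabla\chi+g(\chi-1)u_\adv=-\ba\omega.\]
By \eqref{e.translate}, \eqref{e.edi} then holds with equality. So the $L_R$ are energy solutions, and they all start from $\Sigma_0=S_1\cap H_{z_0}$ if $z_0$ is sufficiently negative.

By Lemma~\ref{l.radial} their limit is the subgraph of $u=F(t)+u^\infty_{\ba}$, and in $\Omega_{R/2}$ the height of $L_R(t)$ differs from $u+h_R^+$ by at most $\ep_R$. The error is thus at least $|h_R^+|-\ep_R$. The receding meniscus gives $|h_R^-|-\ep_R$ in the same way.
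\end{proof}

\begin{remark}
The examples also show that the shifts $h_R^\pm$ in Theorem~\ref{t.quant}(b) are optimal. For subgraph data, \eqref{e.slide} shows that the two bounds in Theorem~\ref{t.quant}(b) are graphs at distance at most $h_R^+-h_R^-+2\ep_R$ from each other. So replacing $F$ by $F+h_R^+$ in the limit problem improves the error to $O(R^{1-d})$ for every $\beta_o$.
\end{remark}

\begin{remark}
The initial data may be allowed to depend on $R$ in part (ii). If $L_R$ starts from any wetted set lying between $\Sigma_0-c_Re_z$ and $\Sigma_0+c_Re_z$, the same proof gives the error bound $\max(c_R,\bar h_R+\ep_R)$.
\end{remark}

\subsection{Generic forcing}

\begin{proof}[Proof of Theorem~\ref{t.main}(iii)]
Write $L_c=L^-[F+c](t)$ and
\[\phi(c)=\int_{S_1}(\one_{L_c}-\one_{H_0})+\int_{\Cyl_\infty}e^{-|x|}(\one_{L_c}-\one_{H_0}).\]
By Theorem~\ref{t.quant}(a), $L_c$ and $\phi(c)$ are nondecreasing in $c$, and $L_c\subset L^+[F+c](t)\subset L_{c'}$ for $c<c'$. So $L^-[F+c](t)=L^+[F+c](t)$ whenever $\phi$ is continuous at $c$.

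Let $L_R$ have forcing $F+c$, and put $\delta=2(\bar h_R+\ep_R)$. By Theorem~\ref{t.quant}, both $L_R(t)$ and $L_c$ lie between $L_{c-\delta}$ and $L_{c+\delta}$ in $\Cyl_{R/2}$. Hence
\[|\Sigma_{L_R(t)}\Delta\Sigma_{L_c}|+\int_{\Cyl_{R/2}}e^{-|x|}|\one_{L_R(t)}-\one_{L_c}|\leq\phi(c+\delta)-\phi(c-\delta).\]
The right side tends to zero at points of continuity of $\phi$, and it is $O(\delta)$ at points of differentiability. A monotone function is continuous outside a countable set and differentiable almost everywhere.
\end{proof}

\section{An example of non-convergence}\label{s.example}

In this section we prove Theorem~\ref{t.example}. We take
\[\beta_p=\beta_o=0,\qquad \mu_+=\mu_-=\mu,\qquad F\equiv0,\]
and we choose $g$, a small radius $\ell$, and $\mu$ in that order, all independently of $R$. For finite $R$ the problem is invariant under the map $L\mapsto\Cyl_R\setminus(-L)$, where $-L=\{-y:y\in L\}$. We build an invariant profile consisting of a tilted meniscus, a bubble on one side of the plate, and a drop on the other. The friction is tuned so that the bubble and the drop may either stay or collapse.

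\subsection{A tilted meniscus}
Put $a=2n/g$.

\begin{lemma}\label{l.tilt}
If $g$ is large, depending only on $n$, then $a\le 1/4$ and for every finite $R\geq4$ there is an odd function $u\in C^\infty(\overline{\Omega_R})$ with $|u|\leq a$, $|\nabla u|\leq\frac12$, and
\[\dv\T u=gu,\qquad u=ax_1\ \text{ at }r=1,\qquad\partial_ru=0\ \text{ at }r=R.\]
\end{lemma}

\begin{proof}
Let $f$ be a smooth radial function on $\R^n$ with $f(p)=\sqrt{1+|p|^2}$ for $|p|\leq1$, whose Hessian lies between two positive multiples of the identity. Let $u$ minimize $\int_{\Omega_R}f(\nabla u)+\frac g2u^2$ subject to $u=ax_1$ at $r=1$. The minimizer is unique, hence odd, and $|u|\leq a$ by truncation. By the regularity theory for uniformly elliptic equations \cite{LU} it is smooth up to the boundary. It satisfies $f_{ij}(\nabla u)u_{ij}=gu$, and $\partial_ru=0$ at $r=R$. It suffices to prove the gradient bound.

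On $\Omega_{1+\delta}$ let $\varphi=\frac14(r-1)-\frac1{8\delta}(r-1)^2$. For a small $\delta=\delta(n)<1$ we have $f_{ij}(\nabla u)\varphi_{ij}\leq-4n$, while $|gax_1|\leq4n$ and $\varphi\geq0$. So $ax_1\pm\varphi$ are a supersolution and a subsolution of the linear equation $f_{ij}(\nabla u)w_{ij}=gw$. Take $g$ so large that $3a\leq\delta/8$. Then these functions enclose $u$ on $\partial\Omega_{1+\delta}$, and hence in $\Omega_{1+\delta}$. Thus $|\nabla u|\leq a+\frac14\leq\frac12$ at $r=1$.

Differentiating the equation shows that $v=|\nabla u|^2$ satisfies $f_{ij}v_{ij}+b_iv_i\geq2gv$ for some smooth $b_i$. At $r=R$ the boundary condition gives $\partial_rv=-2v/R$. So a positive maximum of $v$ can only occur at $r=1$.
\end{proof}

Let $N_R=\{z<u\}$. Its contact set $\Sigma_*=S_1\cap\{z<ax_1\}$ does not depend on $R$. Let $y_0=(e_1,a/2)\in S_1$, $\sigma(y)=|y-y_0|$ and $\sigma_0=a/8$. In $\overline{\Cyl_R}\cap\{\sigma\leq\sigma_0\}$ we have $u\geq ax_1/r-\frac12(r-1)\geq a-\sigma$ and $z\leq a/2+\sigma$. Hence in this region
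\begin{equation}\label{e.depth}
u-z\geq\frac a4,\qquad gu\leq2n\leq\frac{n}{2\sigma}.
\end{equation}

\subsection{A critical bubble}
For $\ell<\sigma_0/2$ let $\mathcal B=\Cyl_\infty\cap\{\sigma<\ell\}$. For sets $K\subset\mathcal B$ of finite perimeter put
\[\mathcal A(K)=\Per(K;\Cyl_\infty)-g\int_Kz,\qquad\mu=\inf\Big\{\frac{\mathcal A(K)}{|\Sigma_K|}:|\Sigma_K|>0\Big\}.\]

\begin{lemma}\label{l.bubble}
If $\ell$ is small, then $\frac12\leq\mu<1$, we have $\mathcal A(K')\geq\mu|\Sigma_{K'}|$ for all $K'\subset\mathcal B$, and equality holds for some $K$ with $|\Sigma_K|>0$.
\end{lemma}

\begin{proof}
Letting $\delta\to\infty$ in \eqref{e.trace} gives $|\Sigma_K|\leq\Per(K;\Cyl_\infty)$. So the perimeter of $K$ in $\R^d$ is at most $2\Per(K;\Cyl_\infty)$. Since $gz\leq2n$ in $\mathcal B$, the isoperimetric inequality gives
\begin{equation}\label{e.small}
\mathcal A(K)\geq\big(1-C(d)\vol(K)^{1/d}\big)\Per(K;\Cyl_\infty).
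\end{equation}
For small $\ell$ this shows that $\mathcal A(K)\geq\frac12\Per(K;\Cyl_\infty)$, and so $\mu\geq\frac12$.

Let $\varphi\geq0$ be a smooth function on $S_1$ which is positive exactly on $D=S_1\cap\{\sigma<\ell/2\}$. The thin lens $K_\delta=\{1<r<1+\delta\varphi\}$ over $D$ has contact set $D$, and
\[\mathcal A(K_\delta)=|D|+\delta\int_D(n-1-gz)\varphi+O(\delta^2).\]
If $g\ell<1$ then $gz>n-1$ on $D$. Therefore $\mu<1$.

Along a minimizing sequence the perimeters are bounded. The volumes are bounded below, by \eqref{e.small} and because $\mu<1$. A subsequence thus converges to some $K$ of positive volume, and $\mathcal A(K)-\mu|\Sigma_K|\leq0$ by \eqref{e.lsc}. Since $\mathcal A(K)>0$, we have $|\Sigma_K|>0$, and equality holds.
\end{proof}

With this $\mu$ and $K$, define
\[N_R'=(N_R\setminus K)\cup(-K),\qquad\Sigma_0=\Sigma_{N_R'}=(\Sigma_*\setminus\Sigma_K)\cup(-\Sigma_K).\]
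Both $N_R$ and $N_R'$ satisfy the volume constraint, and $\Sigma_0$ does not depend on $R$.

\begin{proposition}\label{p.tie}
If $\ell$ is small, then $N_R,N_R'\in\M_R(\Sigma_0,0)$ for every finite $R\geq4$.
\end{proposition}

\begin{proof}
Write $\I=\I_{\Sigma_0,0}$ and $N=N_R$. The coefficient $\beta_{\Sigma_0}$ equals $\mu$ on $\Sigma_0$ and $-\mu$ elsewhere. By \eqref{e.depth}, $K$ and $-K$ are at positive distance from the free surface of $N$, so
\[\I[N_R']-\I[N]=2(\mathcal A(K)-\mu|\Sigma_K|)=0.\]
It suffices to show that $N$ minimizes $\I$ over all of $X_R$. We have $\I[L]+\I[N]\geq\I[L\cap N]+\I[L\cup N]$, and both $N$ and $\I$ are invariant under $L\mapsto\Cyl_R\setminus(-L)$. So we need only consider $L=N\setminus E$ with $E\subset N$.

We use a calibration in $W=\Cyl_R\cap\{\sigma>\ell\}$. Let $\vartheta(\sigma)$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $\sigma\leq\sigma_0/2$ and to $0$ for $\sigma\geq\sigma_0$. Put
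\[\xi=\frac{(-\nabla u,1)}{\sqrt{1+|\nabla u|^2}},\qquad\eta=\Big(\frac\ell\sigma\Big)^{1/4}\vartheta(\sigma),\qquad\zeta=(1-\eta)\xi-\eta\nabla\sigma.\]
Then $|\zeta|\leq1$. We have $\zeta=\xi$ on the free surface of $N$ and on $S_R$, and $\zeta=-\nabla\sigma$ on $\Gamma=\Cyl_R\cap\{\sigma=\ell\}$. On $S_1$ we have $|\nabla\sigma\cdot e_r|\leq\sigma/2$, so $|\zeta\cdot e_r|\leq\frac12$ there.

In $\{\ell<\sigma<\sigma_0\}$ we have $\Delta\sigma=n/\sigma$ and $|\eta'|\leq\eta/(4\sigma)+C(\sigma_0)\ell^{1/4}$. Using \eqref{e.depth}, for small $\ell$ we obtain
\[\dv\zeta\leq-gu+\eta gu+2|\eta'|-\frac{n\eta}{\sigma}\leq-gu+2C(\sigma_0)\ell^{1/4}\leq-gz.\]
In the rest of $N\cap W$, $\dv\zeta=-gu\leq-gz$ as well.

Let $E_1=E\cap\mathcal B$ and $E_2=E\cap W$, and let $\alpha$ be the area of the trace of $E_2$ on $\Gamma$. The divergence theorem in $W$, applied to $\one_E=\one_N-\one_L$, gives
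\[\Per(L;W)-\Per(N;\Cyl_R)\geq\alpha+g\int_{E_2}z-\tfrac12|\Sigma_{E_2}|.\]
Comparing the traces of $E$ on the two sides of $\Gamma$ gives
\[\Per(L;\Cyl_R)\geq\Per(L;W)+\Per(E_1;\Cyl_\infty)-\alpha.\]
Finally, $\beta_{\Sigma_0}=\mu$ on $\Sigma_{E_2}$ and $\beta_{\Sigma_0}\geq-\mu$ on $\Sigma_{E_1}$. Altogether,
\begin{align*}
\I[L]-\I[N]&=\Per(L;\Cyl_R)-\Per(N;\Cyl_R)-g\int_Ez+\int_{\Sigma_E}\beta_{\Sigma_0}\\
&\geq\mathcal A(E_1)-\mu|\Sigma_{E_1}|+(\mu-\tfrac12)|\Sigma_{E_2}|,
\end{align*}
which is nonnegative by Lemma~\ref{l.bubble}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.example}]
By Proposition~\ref{p.tie}, $N_R$ and $N_R'$ are globally stable and
\[\E_R[N_R;0]+\Diss(N_R',N_R)=\E_R[N_R';0].\]
So there are two energy solutions with $F\equiv0$ and initial profile $N_R'$. One is constant, and the other equals $N_R$ for all $t>0$. Let $L_R$ be the first when $\lfloor R\rfloor$ is even and the second when $\lfloor R\rfloor$ is odd. For $t>0$ the contact set of $L_R(t)$ alternates between $\Sigma_0$ and $\Sigma_*$, which differ by the area $2|\Sigma_K|>0$.

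The constant path $N_R$ is an energy solution starting from the subgraph $\Sigma_*$. By Theorem~\ref{t.main}(ii), $N_R$ converges to some $N_\infty$. Hence $L_R(0)=N_R'$ converges to $N_\infty'=(N_\infty\setminus K)\cup(-K)$. By Lemma~\ref{l.limit}, both limits belong to $\M_\infty(\Sigma_0,0)$, and their contact sets are $\Sigma_*$ and $\Sigma_0$. As before, this gives two different energy solutions of the $R=\infty$ problem with initial profile $N_\infty'$.
\end{proof}

\end{document}
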